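\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tipa}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem*{theorem2}{\indent\sc Theorem}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newenvironment{remark}{\par\medskip\indent\textsc{Remark.}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\yogh}{\textnormal{\textctyogh}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Berry's singularity as a Hamiltonian reduction]{Berry's isolated symplectic singularity as a Hamiltonian reduction}
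\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berry discovered a 4-dimensional isolated symplectic singularity in a blow-up of $\C^4/G_5$.
It is locally simply-connected, and its non-reduced projective tangent cone separates it from the earlier examples.
We give a short proof of this theorem, without computer calculation,
by identifying the singularity with a Hamiltonian reduction of $\C^2\otimes\C^7$ by $\SL_2\times(\C^\times)^2$.
Its 12 $\Q$-factorial terminalisations then correspond to the Weyl chambers of type $\mathsf{G}_2$.
\end{abstract}

\maketitle

\section{Introduction}

A normal variety has symplectic singularities, in the sense of Beauville (\cite{Beauville}),
if its smooth locus carries a symplectic form which extends to a regular 2-form on a resolution.
For an isolated singularity of dimension at least 4 the extension is automatic (\cite[(1.2)]{Beauville}).

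Finite quotients supply a great many isolated examples, so Beauville asked for those with trivial local fundamental group.
The first are the closures of minimal nilpotent orbits outside type $C$.
Bellamy-Bonnaf\'e-Fu-Juteau-Levy-Sommers added a 4-dimensional family $\mathcal{Y}(d)$, $d\geq4$, coming from dihedral groups (\cite{BBFJLS}).
Namikawa added a family $Y(A,0)$ of toric hyper-K\"ahler varieties (\cite{Namikawa}),
which includes the quasi-minimal singularities of affine Grassmannians (see \cite[\S1]{Berry}).

Berry (\cite{Berry}) then found an example outside these families.
It is an affine chart $\yogh$ of the blow-up of $\C^4/G_5$ along its reduced singular locus;
the definition is recalled in section \ref{chart}.
We prove his theorem in the following form.

\begin{theorem2}
\leavevmode
\begin{enumerate}
\item[(a)] The chart $\yogh$ is a 4-dimensional symplectic singularity with a unique singular point $0$.
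It is an affine open subset of a projective crepant partial resolution of $\C^4/G_5$.
\item[(b)] The singularity $(\yogh,0)$ is locally simply-connected.
\item[(c)] The projective tangent cone $\mathbb{P}T_0(\yogh)$ is non-reduced.
\item[(d)] The minimal nilpotent orbit closures, the $\mathcal{Y}(d)$, and the 4-dimensional members of Namikawa's family have reduced projective tangent cones.
\end{enumerate}
Hence $(\yogh,0)$ is not analytically isomorphic to a member of any of the three families,
nor to the quotient of a normal germ by a non-trivial finite group acting freely off the base point.
\end{theorem2}

The proof in \cite{Berry} computes the invariants of $G_5$, 15 generators for the ideal of the singular locus,
a cover of the blow-up by seven charts, and 35 equations for $\yogh$.
Isolatedness and normality are then checked by computer.
We replace all of this by one model.
Take seven vectors $p_1,p_2,p_3,q_1,q_2,q_3,v\in\C^2$, write $[\ ,\ ]$ for the determinant, and impose the five equations
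\begin{equation}\label{moment}
p_1q_1+p_2q_2+p_3q_3=v^2\ \text{ in }\Sym^2\C^2,\qquad [p_1,q_1]=[p_2,q_2]=[p_3,q_3].
\end{equation}
We show that $\yogh$ is the quotient of this variety by $\SL_2\times(\C^\times)^2$.
In the model, isolatedness is a statement about eigenvectors,
the fundamental group is killed by one explicit line,
and non-reducedness is a comparison of degrees.

The reduction of $\C^2\otimes\C^7$ by $\SL_2$ alone is the Kraft-Procesi model of the minimal nilpotent orbit closure of $\mathfrak{so}_7$ (\cite{KP}).
Our torus is a maximal torus of the Lie group $\mathsf{G}_2\subset\SO_7$, whose action on this orbit was studied by Levasseur-Smith (\cite{LS}).
Obtaining an isolated singularity from an action which is free off the null fibre is the method of \cite{Namikawa} for tori,
and of Hanany-Kumaran-Liu-Schedler (\cite{HKLS}) for $\SL_2$.
Reductions of orthogonal minimal orbits by $\C^\times$ appear in work of Fu-Liu (\cite{FuLiu}),
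and crepant partial resolutions are obtained by torus reduction in \cite{BG}, following announced work of Bellamy-Craw-Schedler.
We know of no earlier description of $\yogh$ as a reduction.

Section \ref{prelim} finds the invariants of \eqref{moment}.
Part (a) is proved in section \ref{obtain}, part (b) in section \ref{pi1}, and parts (c) and (d) in section \ref{cones}.
A remark there shows that the restriction to dimension 4 in (d) cannot be dropped.
Section \ref{QFT}, which the Theorem does not need, recovers Berry's count of the $\Q$-factorial terminalisations of $\yogh$.
We do not revisit the other charts of the blow-up or the terminalisations of $\C^4/G_5$ itself.

\section{Algebraic Preliminaries}\label{prelim}

Let $T=\{t\in(\C^\times)^3 : t_1t_2t_3=1\}$, and let $H=\SL_2\times T$ act on $(\C^2)^7$ by
$$
(g,t)\cdot(p_i,q_i,v)=(t_igp_i,\ t_i^{-1}gq_i,\ gv).
$$
This action preserves the symplectic form on $\C^2\otimes\C^7$ built from $[\ ,\ ]$ and the quadratic form $\sum p_iq_i-v^2$.
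The zero fibre of its moment map is the scheme $N$ defined by \eqref{moment}.
Put $Z=N\git H$, with quotient map $\pi:N\to Z$.

The ring $\C[Z]$ has two gradings.
The \emph{degree} is the polynomial degree, which makes $Z$ a cone with vertex $0$.
An invariant has \emph{weight} $n$ if its degree in $p_i$ exceeds its degree in $q_i$ by $n$, for each $i$.
The weight comes from the action of $(\C^\times)^3/T\cong\C^\times$.
Exchanging every $p_i$ with $q_i$ gives an involution $f\mapsto f^*$ which negates weights.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. On $N$, define
$$
h=[p_i,q_i],\qquad a_i=[v,p_i],\qquad b_i=[p_j,p_k],
$$
$$
x_i=[p_j,q_k][p_k,q_j],\qquad w=[p_1,q_2][p_2,q_3][p_3,q_1].
$$

\begin{lemma}\label{relations}
The following hold in $\C[N]$:
$$
b_ib_i^*=h^2-x_i,\qquad a_ia_i^*=x_i-\tfrac14h^2,\qquad x_1+x_2+x_3=\tfrac34h^2,
$$
$$
w^2+\tfrac14h^3w+x_1x_2x_3=0.
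$$
\end{lemma}

\begin{proof}
The first is the Pl\"ucker relation.
Give $\Sym^2\C^2$ the pairing $\langle yz,y'z'\rangle=[y,y'][z,z']+[y,z'][z,y']$.
Pairing \eqref{moment} with $p_iq_i$ gives $2a_ia_i^*=h^2-2x_j-2x_k$,
and pairing it with $v^2$ gives $\sum a_ia_i^*=0$.
These yield the second and third relations.
Let $w'=[p_2,q_1][p_3,q_2][p_1,q_3]$, so that $ww'=x_1x_2x_3$.
The $3\times3$ matrix of brackets of the $p$'s with the $q$'s has rank at most 2,
so its determinant $h^3-h\sum x_i+w+w'$ vanishes.
Thus $w+w'=-\frac14h^3$, which gives the last relation.
\end{proof}

\begin{lemma}\label{generators}
The algebra $\C[Z]$ is generated by $h$, $x_i$, $w$, together with
$$
a_ib_i,\qquad a_1a_2a_3,\qquad b_1b_2b_3
$$
and their images under $*$.
\end{lemma}

\begin{proof}
By induction on degree we may work modulo $h$, and by symmetry we need only treat weights $n\geq0$.
Since $H$ is reductive, invariants modulo $h$ lift to the variety where all $[p_i,q_i]$ vanish.
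There we may write $q_i=\tau_ip_i$.
Its regular functions are spanned by the products $\tau_1^{m_1}\tau_2^{m_2}\tau_3^{m_3}M$,
with $m_i\geq0$ and $M$ a polynomial in $p_1,p_2,p_3,v$ which is homogeneous of degree at least $m_i$ in $p_i$.
By the first fundamental theorem for $\SL_2$, the invariants of weight $n$ are spanned by those products
in which $M$ is a monomial in the $a_i$ and $b_i$, of degree $n+2m_i$ in $p_i$.
Draw $M$ as a multigraph on the vertices $p_1,p_2,p_3,v$, with one edge for each bracket.

An invariant of weight $0$ has even degree in $v$, so by \eqref{moment} and reductivity we may assume it does not involve $v$.
The graph then has three vertices, all of even valency, and splits into double edges and triangles.
These give $\tau_j\tau_kb_i^2=-x_i$ and $\tau_1\tau_2\tau_3b_1b_2b_3=w$.

Now let $n\geq1$, so that every $p_i$ lies on an edge.
We look for a listed generator of weight at most $n$ dividing $M$;
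the quotient is then a product of the same kind and of lower degree.
Two disjoint edges give a factor $a_ib_i$.
If there are none, the underlying simple graph is a triangle or a star.
A triangle gives the factor $b_1b_2b_3$ of weight 2, and here $n\geq2$ because the sum of the valencies, $3n+2\sum m_i$, is even.
A star centred at $v$ gives the factor $a_1a_2a_3$.

There remains a star centred at, say, $p_1$.
Then $b_2b_3$ divides $M$, and $p_1$ has valency at least $2n$, so $m_1\geq1$.
Pairing \eqref{moment} with $p_2p_3$ gives $\tau_1b_2b_3\equiv-a_2a_3$ modulo $h$.
The cofactor of $\tau_1b_2b_3$ in our product is regular, so we may make this substitution.
It lowers $\sum m_i$, and we conclude by induction on that sum.
\end{proof}

\begin{lemma}\label{dimension}
For each $i$, the subset $\{h=x_i=0\}$ of $N$ has dimension at most 7.
\end{lemma}

\begin{proof}
Take $i=3$.
By \eqref{moment}, $v$ is determined up to sign by the other six vectors, so we count those.
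If $h=0$ they form three parallel pairs, and each pair has 3 parameters.
If also $x_3=0$, then one of $p_1,q_1,p_2,q_2$ vanishes or all four are parallel.
Each of these five conditions defines an irreducible family of dimension 8.
Each family contains the locus $p_1=q_1=0$ or the locus $p_2=q_2=0$, and on neither locus is $x_1+x_2$ identically zero.
So the further equation $x_1+x_2=0$ from Lemma \ref{relations} lowers the dimension.
\end{proof}

\section{Obtaining and Verifying the Singularity}\label{obtain}

We first show that $Z$ is an isolated symplectic singularity, and then identify it with $\yogh$.

\subsection{Isolatedness and normality}

\begin{proposition}\label{symplectic}
The group $H$ acts freely on $N^\circ=N\setminus\pi^{-1}(0)$.
The scheme $Z$ is a normal irreducible variety of dimension 4 with symplectic singularities, and is smooth away from $0$.
Each subset $\{h=x_i=0\}$ of $Z$ has dimension at most 2.
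\end{proposition}

\begin{proof}
Let $(g,t)$ fix a point of $N^\circ$.
Each non-zero vector among the seven is an eigenvector of $g$.
They are not all parallel, since some bracket is non-zero.

Suppose $v\neq0$.
Then $g$ is unipotent and has two independent eigenvectors, so $g=1$.
If $t\neq1$, then two of the $t_i$ differ from 1, and the two corresponding pairs $(p_i,q_i)$ vanish.
The remaining pair has product $v^2$, so all seven vectors are parallel, a contradiction.

Suppose $v=0$.
Lemma \ref{relations} gives $x_i=\frac14h^2$ and $b_ib_i^*=\frac34h^2$.
If $b_1b_2b_3$ and $b_1^*b_2^*b_3^*$ both vanished, then so would $h$, $x_i$ and $w$, and hence all the generators of Lemma \ref{generators}.
So either the $p_i$ or the $q_i$ are pairwise independent.
This forces $g=\epsilon$ and $t_1=t_2=t_3=\epsilon$ for a sign $\epsilon$, and $t_1t_2t_3=1$ gives $\epsilon=1$.

A moment map is a submersion where the action is free, so $N^\circ$ is smooth of dimension $14-5=9$.
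By Luna's slice theorem $N^\circ\to Z\setminus\{0\}$ is a principal $H$-bundle.
Hence $Z\setminus\{0\}$ is smooth of dimension 4, and is symplectic by Marsden-Weinstein reduction.

Every component of $N$ has dimension at least 9, while $\dim\pi^{-1}(0)\leq7$ by Lemma \ref{dimension}.
So $N$ is a complete intersection which is smooth in codimension 1, and is therefore normal.
Being a cone, it is connected and hence irreducible.
Both properties pass to $Z$, which then has symplectic singularities by the criterion recalled in the introduction.
The last claim follows from Lemma \ref{dimension}, since $\dim H=5$.
\end{proof}

\subsection{The affine chart of the blow-up}\label{chart}

Write $\iota=\sqrt{-1}$ and $\sigma=e^{2\pi\iota/3}$.
For $(\xi,\eta)$ in $W=\C^2\oplus\C^2$, put
$$
\xi\circ\eta=\bigl(\xi_1\eta_2+\xi_2\eta_1,\ \xi_1\eta_1-\xi_2\eta_2,\ \iota(\xi_1\eta_1+\xi_2\eta_2)\bigr)\in\C^3,
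$$
$$
P=\xi\circ\xi,\qquad S=\xi\circ\eta,\qquad Q=\eta\circ\eta,\qquad h=\det(\xi,\eta).
$$
(The two functions called $h$ will correspond.)
The product $\circ$ is equivariant for the double cover $\SL_2\to\SO_3$.
For the standard bilinear dot and cross products, and any $r\in\C^3$,
\begin{gather}
S\cdot S=h^2,\qquad P\cdot P=Q\cdot Q=S\cdot P=S\cdot Q=0,\notag\\
S\times P=-\iota hP,\qquad S\times Q=\iota hQ,\qquad P\times Q=2\iota hS,\label{cross}\\
(P\cdot r)(Q\cdot r)=(S\cdot r)^2-h^2\,r\cdot r.\label{disc}
\end{gather}
By equivariance and homogeneity it is enough to check these when $(\xi,\eta)$ is the standard basis,
where $P=(0,1,\iota)$, $S=(1,0,0)$ and $Q=(0,-1,\iota)$.
Every pair $(S,h)$ with $S\cdot S=h^2$ occurs,
since $S$ and $h$ are linear coordinates on $\C^2\otimes\C^2$ and this quadric is the set of tensors $\xi\otimes\eta$.

The tetrahedral group in $\SO_3$ is generated by the even sign changes and the cyclic permutations of the coordinates.
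Let $\Gamma\subset\SL_2$ be its preimage.
Then $G_5=\Gamma\times\mu_3$, and its action on $W\cong T^*\C^2$ is $(\gamma,\zeta)\cdot(\xi,\eta)=(\zeta\gamma\xi,\zeta^{-1}\gamma\eta)$.
Let $D=\operatorname{diag}(\sigma,\sigma^2,1)$, and put
$$
\alpha=S\cdot DS=P\cdot DQ,\qquad \beta=S\cdot D^2S=P\cdot D^2Q,\qquad \delta=\alpha\beta.
$$
The two expressions agree in each case because $P_iQ_i=S_i^2-h^2$ by \eqref{disc}.
Note that $(h^2,\alpha,\beta)$ is an invertible linear transform of $(S_1^2,S_2^2,S_3^2)$.

Since $\Gamma$ acts freely on $W\setminus\{0\}$, the stabiliser of a non-zero point has order 1 or 3.
The points with non-trivial stabiliser form a union $\Sigma$ of planes,
on each of which $\xi$ and $\eta$ run through the two eigenlines of an element of order 3 in $\Gamma$.
For $h\neq0$ this says that $S$ lies on a threefold axis, that is, $\alpha=\beta=0$.
The ideal $I$ of the reduced singular locus of $W/G_5$ consists of the invariants vanishing on $\Sigma$.
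It contains $\delta$, $\alpha^3$ and $\beta^3$, and Berry's chart is
$$
\yogh=\Spec\ \C[W]^{G_5}[I/\delta].
$$
Indeed, up to scalars $\alpha$ and $\beta$ are the only semi-invariants of bidegree $(2,2)$ with non-trivial character,
so $\delta$ is a multiple of the element $R_{4,4}$ of \cite{Berry}.

Near a point of $\Sigma$ with $h\neq0$, the functions $\alpha,\beta$ are coordinates transverse to $\Sigma$,
and a generator of the stabiliser scales them by $\sigma$ and $\sigma^{-1}$.
So $W/G_5$ is locally $\C^2\times A_2$, with $I=\langle\delta,\alpha^3,\beta^3\rangle$.
The blow-up is the minimal resolution in the transverse direction, and
\begin{equation}\label{local}
\text{locally over such a point, $\yogh$ is }\ \C^2\times\Spec\C[\alpha^3/\delta,\ \beta^3/\delta].
\end{equation}

\subsection{Seven vectors}

Let $F=\C(W)$, and give the plane $F^3/FS$ the symplectic form $[y,z]=\frac{\iota}{2\delta}\det(S,y,z)$.
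In this plane take
$$
\begin{array}{llll}
p_1=DP, & p_2=D^2P, & p_3=\delta P/h, & \quad v=DS\times D^2S,\\[3pt]
q_1=-\alpha DQ,\quad & q_2=-\beta D^2Q,\quad & q_3=-Q/h.
\end{array}
$$

\begin{lemma}\label{seven}
These vectors satisfy \eqref{moment}, and the resulting homomorphism $\C[Z]\to F$ takes values in $\C[\yogh]$.
\end{lemma}

\begin{proof}
By \eqref{cross} we have $\det(S,D^mP,D^mQ)=2\iota h\,S\cdot D^{-m}S$, which gives $[p_i,q_i]=h$.

The dual of our plane is $S^\perp$. Take $r\in S^\perp$, and put $A=r\cdot DS$ and $B=r\cdot D^2S$.
Summing over $m=0,1,2$, we have
$$
\sum(r\cdot D^mr)(S\cdot D^{-m}S)=3\sum_i r_i^2S_i^2=\sum(r\cdot D^mS)(r\cdot D^{-m}S)=2AB.
$$
Using \eqref{disc} and then this identity,
\begin{align*}
\sum_i(p_i\cdot r)(q_i\cdot r)
&=\delta\,r\cdot r-\alpha A^2-\beta B^2+h^2(\alpha\,r\cdot D^2r+\beta\,r\cdot Dr)\\
&=(\delta-h^4)\,r\cdot r-\alpha A^2-\beta B^2+2h^2AB.
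\end{align*}
This is the Gram determinant of $r,DS,D^2S$, which equals $(v\cdot r)^2$. So \eqref{moment} holds.

We now evaluate the generators of Lemma \ref{generators}. From \eqref{cross} and the vector triple product,
$$
[p_3,y]=\tfrac12P\cdot y,\qquad [y,q_3]=-\tfrac1{2\delta}Q\cdot y,\qquad [v,y]=\tfrac{\iota}{2\delta}(\beta DS-\alpha D^2S)\cdot y.
$$
Also $P_jQ_k$ and $P_kQ_j$ equal $S_jS_k\pm\iota hS_i$, by \eqref{cross} and \eqref{disc}. Therefore
\begin{equation}\label{weightzero}
x_1=\frac{\beta^3}{4\delta},\qquad x_2=\frac{\alpha^3}{4\delta},\qquad
w=-\frac{\iota}{8}\det(S,DP,D^2Q)=-\frac{h^3+3\sqrt3\,S_1S_2S_3}{8}.
\end{equation}
These lie in $\C[\yogh]$, as do $h$ and $x_3$. Up to non-zero constants, we also find
\begin{equation}\label{weighted}
\begin{aligned}
\delta\,a_1b_1&=\beta\,(S\cdot D^2P)(P\cdot D^2P),\\
\delta\,a_2b_2&=\alpha\,(S\cdot DP)(P\cdot DP),\\
\delta\,a_1a_2a_3&=(S\cdot DP)(S\cdot D^2P)\det(P,DS,D^2S),\\
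\delta\,b_1b_2b_3&=(P\cdot DP)(P\cdot D^2P)\det(S,DP,D^2P).
\end{aligned}
\end{equation}
The starred generators have the same expressions with $Q$ in place of $P$,
and $a_3b_3$ is redundant by the Pl\"ucker relation $\sum a_ib_i=0$.

It remains to see that the right-hand sides lie in $I$.
The tetrahedral group conjugates $D$ to its multiples by cube roots of unity, while $\mu_3$ fixes $S$ and scales $P$.
The degrees in $D$ and in $P$ are divisible by 3, so all four are invariant.
The first two visibly vanish on $\Sigma$.
At a point of $\Sigma$ with $h\neq0$, the vectors $DS$ and $D^2S$ span the two isotropic lines of $S^\perp$.
So $P$ is a multiple of one of them, and both determinants vanish.
The same reasoning applies to $Q$.
\end{proof}

\subsection{Identification of the chart}

\begin{proposition}\label{iso}
The morphism $\theta:\yogh\to Z$ given by Lemma \ref{seven} is an isomorphism.
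\end{proposition}

\begin{proof}
Let $s\in\C^\times$ act on $W$, and so on $\yogh$, by $(s\xi,s^{-1}\eta)$.
By \eqref{weightzero} and \eqref{weighted}, functions of weight $n$ on $Z$ pull back to functions of weight $6n$.
In particular the image of $\theta$ is a union of orbits for the weight action.

We claim that the image contains every $z\in Z$ at which $h$ and $x_1x_2$ are not both zero.
Given the values of $h,x_1,x_2$ at $z$, choose numbers $\alpha,\beta$ with
$$
\alpha\beta=16x_1x_2,\qquad \alpha^3=64x_1x_2^2,\qquad \beta^3=64x_1^2x_2,
$$
and then a point of $W$ with these values of $h,\alpha,\beta$.
Over its image in $W/G_5$ there is a point $y\in\yogh$ with the required $x_1,x_2$.
This is clear from \eqref{weightzero} if $x_1x_2\neq0$, and follows from \eqref{local} otherwise.
Replacing $S$ by $-S$ exchanges the two roots of the quadratic equation for $w$, so we can match $w$ too.

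Now $\theta(y)$ and $z$ lie in the same fibre of $Z\to Z\git\C^\times$,
since $h,x_i,w$ generate the weight zero part of $\C[Z]$ by the proof of Lemma \ref{generators}.
This fibre has no fixed point.
Indeed, at a fixed point $a_ib_i=b_1b_2b_3=0$,
so by Lemma \ref{relations} each $x_i$ is $\frac14h^2$ or $h^2$, and at least one is $h^2$.
Then $\sum x_i=\frac34h^2$ forces $h=x_i=0$.
So all orbits in the fibre are 1-dimensional, hence closed, and the fibre is a single orbit.
This proves the claim.

By Proposition \ref{symplectic}, the image of $\theta$ therefore contains the generic point of $Z$ and of every prime divisor of $Z$.

Next, $\theta$ is birational.
The weight zero subfield of $F$ is $\C(S,h)$.
Taking invariants under the even sign changes gives $\C(h,\alpha,\beta,S_1S_2S_3)$,
and then under the cyclic permutations gives $\C(h,x_1,x_2,w)$.
The subgroup $\mu_6\subset\C^\times$ acts through $G_5$, so all weights in $\C(\yogh)=F^{G_5}$ are divisible by 6.
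Hence $\C(\yogh)$ is generated by $h,x_1,x_2,w$ and the element $a_1b_1$ of weight 6.

We finish with the classical argument behind Igusa's criterion.
The local ring of $Z$ along a prime divisor is a discrete valuation ring.
It is dominated by a local ring of $\yogh$ with the same fraction field, so the two are equal.
Thus every element of $\C[\yogh]$ is regular in codimension 1 on the normal variety $Z$, and so lies in $\C[Z]$.
\end{proof}

From now on we identify $\yogh$ with $Z$.

\subsection{Crepancy}

The exceptional divisors $E_1,\ldots,E_l$ of $\yogh\to W/G_5$ are the components of $\{\delta=0\}$.
As $\delta=16x_1x_2$, each meets $\{h\neq0\}$ by Proposition \ref{symplectic}.
So by \eqref{local} each $E_m$ has discrepancy zero, and $\ord_{E_m}\delta=1$. In particular $\yogh\to W/G_5$ is crepant.

To place the chart in a projective partial resolution we use a standard consequence of \cite[Theorem 1.2 and Corollary 1.4.3]{BCHM}.
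For finitely many exceptional divisors $E_m$ of discrepancy zero over an affine variety with canonical singularities,
the ideals $I_n=\{f:\ord_{E_m}f\geq n\text{ for all }m\}$ form a finitely generated algebra,
and $\Proj\bigoplus I_n$ is a crepant partial resolution.
In our case, its chart given by $\delta\in I_1$ has coordinate algebra
$$
\{f\in\C[W]^{G_5}[1/\delta] : \ord_{E_m}f\geq0\text{ for all }m\}.
$$
This is $\C[\yogh]$, because $\yogh$ is normal.
Part (a) follows, apart from the fact that $0$ is singular, which is a consequence of (c).

\section{Local Fundamental Group}\label{pi1}

\begin{proposition}\label{simply}
The singularity $(\yogh,0)$ is locally simply-connected.
\end{proposition}

\begin{proof}
Since $\yogh$ is a cone, we must show that $\pi_1(\yogh\setminus\{0\})$ is trivial.
Put $b=b_1b_2b_3$ and $U=\{b\neq0\}\subset\yogh$.
As in \cite{Berry}, we use the fact that $\pi_1(U)\to\pi_1(\yogh\setminus\{0\})$ is surjective,
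$U$ being a non-empty Zariski open subset of a smooth irreducible variety.

Where $b\neq0$, the $p_i$ are pairwise independent, so their squares form a basis of $\Sym^2\C^2$.
The equation $[p_i,q_i]=h$ determines $q_i$ up to adding a multiple of $p_i$,
and $\sum p_iq_i=v^2$ then determines these three multiples.
Hence $(p_1,p_2,p_3,v,h)$ identifies $\pi^{-1}(U)$ with an open subset $\Omega\times\C^3$ of $\C^9$,
where $\Omega$ is the set of pairwise independent triples.
The group $H$ acts linearly on $\C^3$, and simply transitively on each fibre of $b:\Omega\to\C^\times$.
So $b:U\to\C^\times$ is a vector bundle, and $\pi_1(U)$ is generated by any loop along which $b$ winds once around the origin.

With $e_1,e_2$ the standard basis, consider the line in $N$ given by
\begin{equation}\label{line}
p_1=q_1=v=e_1,\qquad p_2=e_2,\qquad p_3=e_2+\lambda e_1,\qquad q_2=q_3=0\qquad(\lambda\in\C).
\end{equation}
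On it $b=\lambda$ and $a_2b_2=-1$.
So the circle $|\lambda|=1$ generates $\pi_1(U)$, and the disc $|\lambda|\leq1$ contracts it inside $\yogh\setminus\{0\}$.
\end{proof}

\section{Projective Tangent Cones}\label{cones}

For a point with maximal ideal $\m$ in a ring $R$, the projective tangent cone is $\Proj\gr_\m(R)$.
It depends only on the completed local ring, so it is an analytic invariant.

\begin{proposition}\label{nonreduced}
The scheme $\mathbb{P}T_0(\yogh)$ is non-reduced.
\end{proposition}

\begin{proof}
By Lemma \ref{relations}, $w^2=-\frac14h^3w-x_1x_2x_3$ lies in $\m^3$.
By Proposition \ref{symplectic}, the threefold $\{h=0\}$ has a point where $x_1x_2x_3\neq0$, and there $w\neq0$.
So for each $n\geq0$ the element $wx_1^n$, of degree $4n+6$, is non-zero modulo $h$.
Every generator in Lemma \ref{generators} other than $h$ has degree at least 4,
so modulo $h$ the ideal $\m^{n+2}$ starts in degree at least $4n+8$.
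Hence $wx_1^n\notin\m^{n+2}$ for all $n$.
This says that $w/x_1$ is a non-zero function on the chart $x_1\neq0$ of $\mathbb{P}T_0(\yogh)$, and its square is zero.
\end{proof}

It remains to prove (d). In each case we show that $\gr_\m(R)$ is reduced.
A minimal nilpotent orbit closure is a reduced cone in its Lie algebra, so it is its own tangent cone.
The notation in the next two subsections is independent of that above.

\subsection{The dihedral family}

Here we follow \cite[\S5.1]{Berry}, adding a dimension count.
By \cite[\S\S1--2]{BBFJLS}, $\mathcal{Y}(4)$ is the minimal singularity of $\mathfrak{sl}_3$,
and in general $R=\C[\mathcal{Y}(d)]$ has generators $q,Q,e,b_0,\ldots,b_d$ satisfying
$$
eb_j=qb_{j+1}+Qb_{j-1},\qquad b_jb_k-b_{j-1}b_{k+1}=f_{jk}(q,Q,e)\qquad(1\leq j\leq k\leq d-1),
$$
where $f_{jk}$ is a form of degree $d-2$.
For $d\geq5$, it follows that $\gr_\m(R)$ is a quotient of the ring defined by the same equations with $f_{jk}=0$.
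Setting $b_j=s^{d-j}t^j$ identifies that ring with the invariants of
$$
\C[q,Q,e,s,t]/\langle est-qt^2-Qs^2\rangle
$$
under the scaling of $(s,t)$ by $\mu_d$. It is therefore a domain of dimension 4.
As $\gr_\m(R)$ also has dimension 4, it equals this domain.

\subsection{Toric hyper-K\"ahler varieties}

A 4-dimensional member of Namikawa's family is the reduction of $\C^{2n}$, with coordinates $z_i,w_i$,
by a torus acting through an integer matrix $A$ of size $(n-2)\times n$.
Here $n\geq3$ and all maximal minors of $A$ are non-zero (\cite[\S2]{Namikawa}).
For $\lambda$ in $\Lambda=\ker A\cong\Z^2$, let
$r^\lambda=\prod_{\lambda_i>0}z_i^{\lambda_i}\prod_{\lambda_i<0}w_i^{-\lambda_i}$, a monomial of degree $|\lambda|=\sum|\lambda_i|$.
The moment map imposes $n-2$ independent linear conditions on the $z_iw_i$, which leave a polynomial ring $\Pi$ in two variables, and
$$
R=\C[Y(A,0)]=\bigoplus_{\lambda\in\Lambda}\Pi\,r^\lambda
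$$
is a free $\Pi$-module.
The product $r^\lambda r^\mu$ is $r^{\lambda+\mu}$ times a product of
$\epsilon(\lambda,\mu)=\frac12(|\lambda|+|\mu|-|\lambda+\mu|)$ linear forms in $\Pi$.

The $n$ lines $\lambda_i=0$ in $\Lambda\otimes\R$ are distinct, and cut it into $2n\geq6$ sectors.
List in cyclic order the minimal generators $\nu_j$ of the monoids of lattice points of these sectors.
By the Hirzebruch-Jung description of plane cones (\cite[\S2.6]{Fulton}), consecutive $\nu_j$ form a basis of $\Lambda$,
and $\nu_{j-1}+\nu_{j+1}=c_j\nu_j$ with $c_j\in\Z$, where $c_j\geq2$ if $\nu_j$ is interior to a sector.
If $\nu_j$ lies on a line $\lambda_i=0$, then $c_j\geq1$, as two adjacent sectors span an angle less than $\pi$.
In this case also $\epsilon(\nu_{j-1},\nu_{j+1})\geq1$, as $\lambda_i$ changes sign.
So for every $j$,
\begin{equation}\label{convex}
\epsilon(\nu_{j-1},\nu_{j+1})+c_j-2\geq0.
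\end{equation}

Let $\varphi$ be the function with $\varphi(\nu_j)=1$ which is linear between consecutive $\nu_j$.
Then \eqref{convex} says that $\frac12|\lambda|-\varphi(\lambda)$ is convex across each ray.
This function is therefore convex, hence subadditive, which means
$$
\epsilon(\lambda,\mu)+\varphi(\lambda+\mu)\geq\varphi(\lambda)+\varphi(\mu).
$$
For a non-zero form $f\in\Pi$, say that $fr^\lambda$ has order $\deg f+\varphi(\lambda)$.
By the inequality, $\m^k$ lies in the span of the elements of order at least $k$.
The converse holds because $r^\lambda$ is a product of $\varphi(\lambda)$ of the $r^{\nu_j}$.
So the order is the $\m$-adic order.

The nilradical of $\gr_\m(R)$ is graded by $\Lambda\times\Z$, so if non-zero it contains the initial form of some $fr^\lambda$.
But the order of $(fr^\lambda)^k=f^kr^{k\lambda}$ is exactly $k$ times that of $fr^\lambda$.
Hence $\gr_\m(R)$ is reduced, which proves (d).

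The final assertion of the Theorem follows from (b), (c) and (d).
\qed

\begin{remark}
In \cite[\S5.2]{Berry} reducedness is asserted for toric hyper-K\"ahler varieties of every dimension,
although only dimension 4 is needed to distinguish $\yogh$.
The wider assertion fails.
Take $A=(1,5,7,9,11,13)$, which gives a 10-dimensional member of Namikawa's family, and index the coordinates by their weights.
The invariant $u=z_1z_9z_{13}w_5w_7w_{11}$ satisfies
$$
u^2=(z_1z_9w_5^2)(z_1z_{13}w_7^2)(z_9z_{13}w_{11}^2)\in\m^3.
$$
The weights are odd and distinct, so modulo the $z_iw_i$ the ideal $\m$ starts in degree 4.
The monomial $u(z_1z_9w_5^2)^n$, of degree $4n+6$, survives in that quotient.
So the projective tangent cone is non-reduced, exactly as in Proposition \ref{nonreduced}.
\end{remark}

\section{\texorpdfstring{$\Q$}{Q}-factorial terminalisations}\label{QFT}

We return to the notation of section \ref{prelim}, and use the following standard fact about Cox rings (\cite{HuKeel}, \cite[Chapter 3]{ADHL}).
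Let a torus act on a factorial affine cone, freely over an open subset of the quotient whose preimage has complement of codimension at least 2.
Then the small projective $\Q$-factorial modifications of the quotient correspond bijectively to the maximal cones of the GIT fan.

\begin{proposition}
The singularity $\yogh$ has exactly 12 $\Q$-factorial terminalisations.
\end{proposition}

\begin{proof}
A symplectic singularity whose singular locus has codimension at least 4 is terminal (\cite{NamNote}).
So we must count the small projective $\Q$-factorial modifications of $\yogh$.

We first show that $N$ is factorial.
The subset $\{b_1b_2b_3\neq0\}$ is open in $\C^9$, so by Nagata's criterion and symmetry it suffices to show that $b_1$ is prime.
By Lemmas \ref{relations} and \ref{dimension}, the points with $h\neq0$ are dense in the divisor $\{b_1=0\}$.
At such a point $p_3=sp_2$ with $s\neq0$.
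Putting $q=q_2+sq_3$, we have $p_1q_1+p_2q=v^2$ and $[p_2,q]=2h$.
If $p_1$ and $p_2$ were parallel, $v^2$ would be a product of two vectors with bracket $3h$, which is impossible.
Expanding in the basis $p_1,p_2$ shows that $(p_1,p_2,v)$ determines $h$, $q_1$ and $q$,
while $s$ is arbitrary and $q_2$ moves in an affine line.
So the divisor is irreducible.
It is reduced because $b_1=-\lambda$ on the line \eqref{line}, which lies in $N^\circ$.

Hence $N\git\SL_2$ is factorial, and by Proposition \ref{symplectic} and Lemma \ref{dimension} the fact above applies to the action of $T$ on it.
Its coordinate algebra is generated by the brackets.
Their non-trivial characters are $t_i^{\pm1}$ and $(t_j/t_k)^{\pm1}$, which are the 12 roots of $\mathsf{G}_2$.
So every orbit cone is spanned by roots.
Conversely, the ray through each root is an orbit cone:
choose two of the $p$'s and $q$'s, with different indices, to be independent, and set the other five vectors to zero.
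The maximal cones of the GIT fan are therefore the 12 sectors between consecutive roots, that is, the Weyl chambers of $\mathsf{G}_2$.
\end{proof}

\end{document}
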